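\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\wt}{\widetilde}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A short derivation of the Gross-Pitaevskii dynamics of fermion pairs from BCS theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hainzl and Schlein that, at low density, time-dependent BCS theory reduces to a Gross-Pitaevskii equation for the condensate of pairs. The hypotheses and the error bound are unchanged. One product inequality replaces the term-by-term analysis of the nonlinearity, and the elementary decay estimate for the free Schr\"odinger group replaces the endpoint Strichartz estimate.
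\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

When the attraction between two fermions is strong enough to bind them, a cold and dilute Fermi gas should behave as a Bose-Einstein condensate of diatomic molecules. Following Leggett \cite{Leg} and Nozi\`eres and Schmitt-Rink \cite{NSR}, one can study this regime within the theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS}. Hainzl and Seiringer \cite{HS} derived the Gross-Pitaevskii functional from the BCS functional at low density, using tools developed for Ginzburg-Landau theory in \cite{FHSS}. Hainzl and Schlein \cite{HSch} then proved the dynamical counterpart: for initial states of low energy, the center of mass wave function of the pairs follows the time-dependent Gross-Pitaevskii equation. Ideas from their paper were later used in the static problem, with direct and exchange terms in \cite{BHS} and in bounded domains in \cite{FLS}. For the dynamical theorem we know of no proof other than the original one, and the purpose of this paper is to give a simpler one.

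\medskip

In \cite{HSch} the pair density is written as a product function plus a remainder, and this decomposition is expanded inside the evolution equation. This produces eleven error terms, not counting eight mirror images. They are bounded in $L^{6/5}$, and the argument is closed by iterating the endpoint Strichartz estimate of Keel and Tao \cite{KT} over short time intervals.

We make two changes. First, we estimate at fixed relative coordinates. The dependence of the pair density on the relative coordinate is dominated by a single $L^2$ function, and the cubic term is an integral of products of three translated functions. One product inequality therefore controls it, and nothing has to be expanded. Second, although the theorem is an $L^2$ estimate, we first compare the two evolutions in $L^3$. On bounded subsets of $H^1$ the cubic nonlinearity is Lipschitz from $L^3$ to $L^{3/2}$, and the free evolution maps $L^{3/2}$ back to $L^3$ with the integrable singularity $|t|^{-1/2}$. This gives the comparison for all times at once, and the $L^2$ bound follows because $L^3$ and $L^{3/2}$ are dual to each other.

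Comparing solutions by means of the decay estimate is a classical device, going back to the uniqueness argument of Ginibre and Velo \cite{GV}. What we show here is that the BCS errors are small enough in $L^{3/2}$ for it to give the full rate. From \cite{HSch} we keep the energy bound, the projection of the equation onto the two-body ground state, the approximation of $\gamma$ by $\alpha\overline{\alpha}$, and the computation of the coupling constant. These steps are all carried out below.

\medskip

A BCS state is an operator on $L^2(\bR^3)\oplus L^2(\bR^3)$ of the form
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline{\alpha}&1-\overline{\gamma}\end{pmatrix},
\qquad 0\le\Gamma\le 1 .
\]
We identify operators with their integral kernels, and a bar conjugates the kernel. Self-adjointness of $\Gamma$ gives $\alpha(x,y)=\alpha(y,x)$, that is, $\overline{\alpha}=\alpha^*$. The upper left entry of the inequality $\Gamma^2\le\Gamma$ shows that
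\begin{equation}\label{eq:sigma}
\sigma:=\gamma-\alpha\overline{\alpha}\ge\gamma^2\ge0 .
\end{equation}
The assumption on the interaction is that of \cite{HSch}.

\bigskip

\noindent{\bf Condition 1.} The potential $V\in L^1(\bR^3)\cap L^\infty(\bR^3)$ is real and even. The bottom of the spectrum of $-2\Delta+V$ is an isolated simple eigenvalue $-E_b<0$, with normalized eigenfunction $\alpha_0\ge0$. This eigenfunction is then even, and $(1+|x|)^6\alpha_0(x)$ is bounded.

\bigskip

\noindent The symbol $\alpha_0$ always denotes this eigenfunction, never an initial value. Let $0<h\le1$ be the ratio of the microscopic to the macroscopic length scale, and let $W$ be a real, bounded external potential. The energy of a BCS state is
\[
\cE_{\rm BCS}(\Gamma)=\tr\,(-h^2\Delta+h^2W)\gamma+\frac12\int dxdy\,V\Big(\frac{x-y}h\Big)|\alpha(x,y)|^2 .
\]
The Gross-Pitaevskii functional that describes it for small $h$ is
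\[
\cE_{\rm GP}(\ph)=\int dx\,\Big(\frac12|\nabla\ph|^2+2W|\ph|^2+g|\ph|^4\Big),
\]
where, with the convention $\widehat f(q)=\int dx\,e^{-iq\cdot x}f(x)$,
\begin{equation}\label{eq:g}
g=\frac1{(2\pi)^3}\int dq\,|\widehat{\alpha}_0(q)|^4(2q^2+E_b)>0 .
\end{equation}

\medskip

The time-dependent BCS equation reads
\begin{equation}\label{eq:BCS}
ih^2\partial_t\Gamma_t=\left[\begin{pmatrix}k&D_t\\ \overline{D}_t&-k\end{pmatrix},\Gamma_t\right],
\end{equation}
with $k=-h^2\Delta+h^2W$ and $D_t(x,y)=V((x-y)/h)\alpha_t(x,y)$. All evolution equations in this paper are understood in integral (Duhamel) form. As in \cite{HSch}, the Cauchy theory for \eqref{eq:BCS} at fixed $h$ is part of the setting; see \cite{HLLS,BSS}. Namely, a BCS state with $\tr(1-\Delta)\gamma<\infty$ gives rise to a unique global solution of finite energy. This solution is a BCS state at all times, $\gamma_t$ and $\alpha_t$ are continuous in the Hilbert-Schmidt norm, and $\tr\gamma_t$ and $\cE_{\rm BCS}(\Gamma_t)$ are conserved.

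Apart from these facts we need only the upper right entry of \eqref{eq:BCS},
\begin{equation}\label{eq:alpha}
\begin{split}
ih^2\partial_t\alpha_t(x,y)={}&\Big(k_x+k_y+V\Big(\frac{x-y}h\Big)\Big)\alpha_t(x,y)\\
&-(\gamma_tD_t)(x,y)-(\gamma_tD_t)(y,x).
\end{split}
\end{equation}
We write $\wt\alpha_t(X,r)=\alpha_t(X+r/2,X-r/2)$ for the pair density in center of mass and relative coordinates.

\begin{theorem}[Hainzl and Schlein \cite{HSch}]\label{thm:main}
Let $V$ satisfy Condition 1 and let $W\in H^1(\bR^3)\cap L^\infty(\bR^3)$. Let $\Gamma_t$ solve \eqref{eq:BCS}, starting from a BCS state with
\begin{equation}\label{eq:ini}
\tr\gamma_0\le C_0/h,\qquad \cE_{\rm BCS}(\Gamma_0)\le-\frac{E_b}2\tr\gamma_0+C_0h .
\end{equation}
Define $\psi_t$ and $\wt\xi_t$ by
\begin{equation}\label{eq:psi}
\begin{split}
\psi_t(X)&=\frac{e^{-itE_b/h^2}}h\int dr\,\alpha_0(r/h)\,\wt\alpha_t(X,r),\\
e^{-itE_b/h^2}\,\wt\alpha_t(X,r)&=\frac1{h^2}\psi_t(X)\alpha_0(r/h)+\wt\xi_t(X,r).
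\end{split}
\end{equation}
Then, for all $t\in\bR$,
\begin{equation}\label{eq:apriori}
\|\psi_t\|_{H^1}\le C,\qquad\|\wt\xi_t\|_{L^2(\bR^6)}^2\le Ch,\qquad\|\wt\xi_t\|_{H^1(\bR^6)}^2\le Ch^{-1}.
\end{equation}
Furthermore, the solution of the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_t\ph_t=-\frac12\Delta\ph_t+2W\ph_t+2g|\ph_t|^2\ph_t,\qquad\ph_0=\psi_0,
\end{equation}
satisfies
\begin{equation}\label{eq:conv}
\|\psi_t-\ph_t\|_2\le Ch^{1/2}e^{c|t|}.
\end{equation}
Here and below, the constants $C,c>0$ depend only on $V$, $W$ and $C_0$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The arXiv version of \cite{HSch} prints the phases in \eqref{eq:psi} with the opposite sign. This is a misprint. A bound pair evolves with the factor $e^{itE_b/h^2}$, and the phase in the definition of $\psi_t$ serves, there as here, to cancel this factor.

\item Equation \eqref{eq:GP} has a unique solution in $C(\bR,H^1(\bR^3))$, and this solution conserves $\|\ph_t\|_2$ and $\cE_{\rm GP}(\ph_t)$; see \cite{Caz}. Since $g>0$ and $W$ is bounded, $\|\psi_0\|_{H^1}\le C$ implies
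\begin{equation}\label{eq:phH1}
\sup_{t\in\bR}\|\ph_t\|_{H^1}\le C .
\end{equation}

\item The only dispersive property used in the proof is
\begin{equation}\label{eq:disp}
\|e^{it\Delta/2}f\|_3\le(2\pi|t|)^{-1/2}\|f\|_{3/2}.
\end{equation}
It follows by Riesz-Thorin interpolation, because $e^{it\Delta/2}$ is unitary on $L^2(\bR^3)$ and its kernel has modulus $(2\pi|t|)^{-3/2}$.

\item If one does use the endpoint Strichartz estimate, our treatment of the error terms improves $h^{1/2}$ to $h$ in \eqref{eq:conv}. We show this in Appendix \ref{sec:app}, which plays no role in the proof of Theorem \ref{thm:main}.
\end{itemize}

We work with the rescaled pair density
\[
a_t(X,r)=h^2e^{-itE_b/h^2}\,\alpha_t(X+hr/2,X-hr/2),
\]
which is even in $r$. For $x=X+hr/2$ and $y=X-hr/2$ we have
\begin{equation}\label{eq:coord}
dxdy=h^3dXdr,\qquad\Delta_x+\Delta_y=\tfrac12\Delta_X+2h^{-2}\Delta_r .
\end{equation}
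The definitions \eqref{eq:psi} become
\begin{equation}\label{eq:dec}
\psi_t(X)=\int dr\,\alpha_0(r)a_t(X,r),\qquad a_t=\psi_t\otimes\alpha_0+\eta_t,
\end{equation}
where $\eta_t(X,r)=h^2\wt\xi_t(X,hr)$. In particular, $\eta_t(X,\cdot)$ is orthogonal to $\alpha_0$. By Condition 1, the operator
\[
K=-2\Delta_r+V(r)+E_b
\]
annihilates $\alpha_0$ and is bounded below by some $\kappa>0$ on its orthogonal complement.

The following energy bound, and the idea of its proof, come from \cite{FHSS,HS,HSch}.

\begin{proposition}\label{prop}
Under the assumptions of Theorem \ref{thm:main}, for all $t\in\bR$,
\[
\|\psi_t\|_{H^1}+\|\nabla_X\eta_t\|_2\le C,\qquad
\|\eta_t\|_2+\|\nabla_r\eta_t\|_2\le Ch,\qquad
\tr\sigma_t\le Ch .
\]
\end{proposition}

\begin{proof}
By the conservation laws, \eqref{eq:ini} holds at every time, and we drop the index $t$. Insert $\gamma=\sigma+\alpha\overline\alpha$ in the energy. The symmetry of $\alpha$ gives $\tr(-\Delta)\alpha\overline\alpha=\frac12\langle\alpha,(-\Delta_x-\Delta_y)\alpha\rangle$, so by \eqref{eq:coord}
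\[
\begin{split}
\tr\Big(-h^2\Delta+\frac{E_b}2\Big)\sigma&+\frac h4\|\nabla_Xa\|_2^2+\frac1{2h}\langle a,Ka\rangle\\
&=\cE_{\rm BCS}(\Gamma)+\frac{E_b}2\tr\gamma-h^2\tr W\gamma\le Ch .
\end{split}
\]
The three terms on the left are non-negative, so each is at most $Ch$. The first gives $\tr\sigma\le Ch$. The second gives, by the orthogonality in \eqref{eq:dec},
\[
\|\nabla\psi\|_2^2+\|\nabla_X\eta\|_2^2=\|\nabla_Xa\|_2^2\le C .
\]
Likewise $\|\psi\|_2^2\le\|a\|_2^2=h\tr\alpha\overline\alpha\le h\tr\gamma\le C_0$. The third term gives
\[
\kappa\|\eta\|_2^2\le\langle\eta,K\eta\rangle=\langle a,Ka\rangle\le Ch^2,
\]
and then $2\|\nabla_r\eta\|_2^2\le\langle\eta,K\eta\rangle+\|V\|_\infty\|\eta\|_2^2\le Ch^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The bounds \eqref{eq:apriori} follow from Proposition \ref{prop}, since by scaling
\[
\|\wt\xi_t\|_2^2=h^{-1}\|\eta_t\|_2^2,\qquad
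\|\nabla\wt\xi_t\|_2^2=h^{-1}\|\nabla_X\eta_t\|_2^2+h^{-3}\|\nabla_r\eta_t\|_2^2 .
\]
For \eqref{eq:conv} we use the following product inequality. If functions $f_j,f_j'$ on $\bR^3$ satisfy $\|f_j\|_6,\|f_j'\|_6\le m_j$ and $\|f_j-f_j'\|_3\le\eps m_j$ for $j=1,2,3$, then
\begin{equation}\label{eq:prod}
\big\|f_1\overline{f_2}f_3-f_1'\overline{f_2'}f_3'\big\|_{3/2}\le3\eps\,m_1m_2m_3 .
\end{equation}
To see this, change one factor at a time and apply H\"older's inequality with $\frac23=\frac13+\frac16+\frac16$.

\medskip

We first derive the equation for $\psi_t$. By \eqref{eq:coord} and the evenness of $a_t$ in $r$, equation \eqref{eq:alpha} is equivalent to
\begin{equation}\label{eq:a}
i\partial_ta_t(X,r)=\Big(-\frac12\Delta_X+h^{-2}K\Big)a_t(X,r)+n_t(X,r)+n_t(X,-r),
\end{equation}
where
\[
\begin{split}
n_t(X,r)={}&W(X+hr/2)\,a_t(X,r)\\
&-h\int dz\,\gamma_t(X+hr/2,X-hr/2+hz)\,V(z)\,a_t(X+h(z-r)/2,z).
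\end{split}
\]
Here the integration variable in $(\gamma_tD_t)(x,y)$ has been written as $y+hz$. Since $V$ and $W$ are bounded, $t\mapsto n_t$ is continuous in $L^2(\bR^6)$.

Integration against $\alpha_0(r)$ is a bounded map from $L^2(\bR^6)$ to $L^2(\bR^3)$. Because $K\alpha_0=0$, it intertwines the unitary group generated by $-\frac12\Delta_X+h^{-2}K$ with $e^{it\Delta/2}$. Applying it to the Duhamel form of \eqref{eq:a}, and using that $\alpha_0$ is even, we obtain
\begin{equation}\label{eq:psi-eq}
i\partial_t\psi_t=-\frac12\Delta\psi_t+2N_t,\qquad N_t(X)=\int dr\,\alpha_0(r)n_t(X,r).
\end{equation}

Now insert $\gamma=\alpha\overline\alpha+\sigma$ in $N$, omitting the index $t$. In the contribution of $\alpha\overline\alpha$, put $x=X+hr/2$, write the integration variable of this operator product as $x-hv$, and replace the variable $r$ by $w=r-v-z$. The three pair densities in this contribution then join the successive points
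\[
x,\qquad x-hv,\qquad x-h(v+w),\qquad x-h(v+w+z).
\]
The corresponding midpoints are $X+hy_1$, $X+hy_2$ and $X+hy_3$, with
\[
y_1=(w+z)/2,\qquad y_2=(z-v)/2,\qquad y_3=-(v+w)/2 .
\]
The phases of $\alpha$ and $\overline\alpha$ cancel, and the powers of $h$ combine to $h\cdot h^3\cdot h^{-4}=1$. The contribution of $\alpha\overline\alpha$ to $N$ is therefore
\begin{equation}\label{eq:Q}
\begin{split}
Q[a](X)=-\int dvdwdz\,&\alpha_0(v+w+z)V(z)\\
&\times a(X+hy_1,v)\,\overline{a(X+hy_2,w)}\,a(X+hy_3,z).
\end{split}
\end{equation}
Since $\int dr\,\alpha_0(r)W(X)a(X,r)=W(X)\psi(X)$, we arrive at
\[
N=W\psi+g|\psi|^2\psi+R_1+R_2+R_3
\]
with
\begin{equation}\label{eq:R}
\begin{split}
R_1(X)&=\int dr\,\alpha_0(r)\big(W(X+hr/2)-W(X)\big)a(X,r),\\
R_2(X)&=-h\int drdz\,\alpha_0(r)V(z)\,\sigma(X+hr/2,X-hr/2+hz)\\
&\hspace{5cm}\times a(X+h(z-r)/2,z),\\
R_3(X)&=Q[a](X)-g|\psi(X)|^2\psi(X).
\end{split}
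\end{equation}
Lemmas \ref{lm:R12} and \ref{lm:R3} below show that $\|R_j\|_{3/2}\le Ch^{1/2}$ for $j=1,2,3$, uniformly in time.

\medskip

We now compare $\psi_t$ with $\ph_t$. We take $t\ge0$; negative times are treated in the same way. By \eqref{eq:psi-eq} and \eqref{eq:GP}, the difference $u_t=\psi_t-\ph_t$ satisfies
\begin{equation}\label{eq:duh}
u_t=-i\int_0^tds\,e^{i(t-s)\Delta/2}F_s,
\end{equation}
where $F_t=2\big(N_t-W\ph_t-g|\ph_t|^2\ph_t\big)$ is continuous in $t$ with values in $L^2(\bR^3)$. Explicitly,
\[
F=2Wu+2g\big(|\psi|^2\psi-|\ph|^2\ph\big)+2(R_1+R_2+R_3).
\]
By Sobolev's inequality, Proposition \ref{prop} and \eqref{eq:phH1}, the norms $\|W\|_3$, $\|\psi_t\|_6$ and $\|\ph_t\|_6$ are bounded by $C$. Hence H\"older's inequality and \eqref{eq:prod} give a constant $C_1>0$, independent of $h$ and $t$, such that
\[
\|F_t\|_{3/2}\le C_1\big(\|u_t\|_3+h^{1/2}\big).
\]
Set $c=2C_1^2$ and $M=\sup_{t\ge0}e^{-ct}\|u_t\|_3$. This supremum is finite because $u_t$ is bounded in $H^1$. We have $\|F_s\|_{3/2}\le C_1(M+h^{1/2})e^{cs}$, so \eqref{eq:duh} and \eqref{eq:disp} yield
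\[
M\le C_1\big(M+h^{1/2}\big)\int_0^\infty ds\,\frac{e^{-cs}}{\sqrt{2\pi s}}=\frac12\big(M+h^{1/2}\big).
\]
Thus $M\le h^{1/2}$, and both $\|u_t\|_3$ and $\|F_t\|_{3/2}$ are at most $Ch^{1/2}e^{ct}$.

Finally, by \eqref{eq:duh}, the function $e^{-it\Delta/2}u_t$ is continuously differentiable in $L^2$, with derivative $-ie^{-it\Delta/2}F_t$. Differentiating its squared norm, we conclude that
\[
\|u_t\|_2^2=2\,{\rm Im}\int_0^tds\,\langle u_s,F_s\rangle
\le2\int_0^tds\,\|u_s\|_3\|F_s\|_{3/2}\le Che^{2ct}.
\]
This is \eqref{eq:conv}.\qed

\section{Control of error terms}
\label{sec:err}

It remains to bound the three terms in \eqref{eq:R}. Time is fixed in this section. We use Minkowski's integral inequality and the following standard bounds on $\bR^3$:
\begin{equation}\label{eq:std}
\|f\|_6\le C\|\nabla f\|_2,\quad
\|f\|_3^2\le\|f\|_2\|f\|_6,\quad
\|f(\cdot+y)-f\|_2\le|y|\,\|\nabla f\|_2 .
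\end{equation}
The dependence on the relative coordinate is dominated by the function
\[
m(r)=\alpha_0(r)+\|\nabla_X\eta(\cdot,r)\|_2+h^{-1}\|\eta(\cdot,r)\|_2 .
\]
Indeed, $\|\nabla\psi\|_2\le C$ and the first two bounds in \eqref{eq:std} give, for almost every $r$,
\begin{equation}\label{eq:m}
\|a(\cdot,r)\|_6+\|\alpha_0(r)\psi\|_6\le Cm(r),\qquad
\|\eta(\cdot,r)\|_3\le Ch^{1/2}m(r).
\end{equation}
By Proposition \ref{prop}, and since $V\in L^2$,
\begin{equation}\label{eq:m2}
\|m\|_2\le C,\qquad\|Vm\|_1\le C .
\end{equation}

\begin{lemma}\label{lm:R12}
We have $\|R_1\|_{3/2}\le Ch$ and $\|R_2\|_{3/2}\le Ch^{1/2}$.
\end{lemma}

\begin{proof}
In both terms we apply H\"older's inequality in $X$, with $\frac23=\frac12+\frac16$. For the first, \eqref{eq:std} and \eqref{eq:m} give
\[
\|R_1\|_{3/2}\le Ch\|\nabla W\|_2\int dr\,|r|\alpha_0(r)m(r)\le Ch ,
\]
because $|r|\alpha_0\in L^2$. For the second, let $p(v)$ be the $L^2$ norm of $x\mapsto\sigma(x,x-hv)$. Since $\sigma\ge0$ by \eqref{eq:sigma}, Proposition \ref{prop} gives
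\[
\|p\|_2=h^{-3/2}(\tr\sigma^2)^{1/2}\le h^{-3/2}\tr\sigma\le Ch^{-1/2}.
\]
By the Cauchy-Schwarz inequality in $r$,
\[
\begin{split}
\|R_2\|_{3/2}&\le Ch\int drdz\,\alpha_0(r)\,p(r-z)\,|V(z)|m(z)\\
&\le Ch\|p\|_2\|Vm\|_1\le Ch^{1/2}.
\end{split}
\]
\end{proof}

\begin{lemma}\label{lm:R3}
We have $\|R_3\|_{3/2}\le Ch^{1/2}$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:prod} twice under the integral in \eqref{eq:Q}, first to replace $a$ by $\psi\otimes\alpha_0$ and then to remove the translations.

Translations preserve all $L^q$ norms. By \eqref{eq:m}, we may therefore take $\eps=h^{1/2}$ and $(m_1,m_2,m_3)=C(m(v),m(w),m(z))$ in the first step. This gives
\[
\begin{split}
\big\|Q[a]-Q[\psi\otimes\alpha_0]\big\|_{3/2}
&\le Ch^{1/2}\int drdz\,\alpha_0(r)\,(m*m)(r-z)\,|V(z)|m(z)\\
&\le Ch^{1/2}\|\alpha_0\|_1\|m\|_2^2\|Vm\|_1\le Ch^{1/2},
\end{split}
\]
where we returned to the variable $r=v+w+z$ and used $\|m*m\|_\infty\le\|m\|_2^2$ and \eqref{eq:m2}.

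For the second step, write
\[
Q[\psi\otimes\alpha_0]=\int dvdwdz\,\mu(v,w,z)\,\psi(\cdot+hy_1)\,\overline{\psi(\cdot+hy_2)}\,\psi(\cdot+hy_3)
\]
with $\mu(v,w,z)=-\alpha_0(v+w+z)\alpha_0(v)\alpha_0(w)(V\alpha_0)(z)$. The equation $K\alpha_0=0$ says that $\widehat{V\alpha_0}(q)=-(2q^2+E_b)\widehat\alpha_0(q)$. Since $\alpha_0$ is real and even, Plancherel's theorem and \eqref{eq:g} give
\[
\int\mu=-\int dz\,(\alpha_0*\alpha_0*\alpha_0)(z)\,(V\alpha_0)(z)=g .
\]
Put $\ell=1+|v|+|w|+|z|$. Then $\int\ell\,|\mu|<\infty$, because $|\mu|\le C\alpha_0(v)\alpha_0(w)\alpha_0(z)$. Moreover $|y_j|\le\ell$, so \eqref{eq:std} implies $\|\psi(\cdot+hy_j)-\psi\|_3\le C(h\ell)^{1/2}$. Using \eqref{eq:prod} with $\eps=(h\ell)^{1/2}$ and $m_j=C$, we obtain
\[
\big\|Q[\psi\otimes\alpha_0]-g|\psi|^2\psi\big\|_{3/2}\le Ch^{1/2}\int\ell^{1/2}|\mu|\le Ch^{1/2}.\qedhere
\]
\end{proof}

\appendix

\section{An improved rate}
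\label{sec:app}

The proof of Theorem \ref{thm:main} is complete. Here we record what the same error analysis gives when combined with the endpoint Strichartz estimate \cite{KT}. The latter implies that a solution of $i\partial_tu=-\frac12\Delta u+F$ on $\bR^3$ satisfies, on any interval $I=[t_0,t_0+T]$ and with a universal constant,
\begin{equation}\label{eq:KT}
\sup_{t\in I}\|u_t\|_2\le\|u_{t_0}\|_2+C\|F\|_{L^2(I,L^{6/5}(\bR^3))}.
\end{equation}

\begin{proposition}
Under the assumptions of Theorem \ref{thm:main}, $\|\psi_t-\ph_t\|_2\le Che^{c|t|}$ for all $t\in\bR$.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:prod} also holds with $L^2$ and $L^{6/5}$ in place of $L^3$ and $L^{3/2}$. With the bounds $\|\eta(\cdot,r)\|_2\le hm(r)$ and $\|\psi(\cdot+hy_j)-\psi\|_2\le Ch\ell$, the proof of Lemma \ref{lm:R3} then gives $\|R_3\|_{6/5}\le Ch$. With the bound $\|a(\cdot,r)\|_3\le Cm(r)$, the proof of Lemma \ref{lm:R12} gives $\|R_1\|_{6/5}\le Ch$.

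For $R_2$, the spectral decomposition of $\sigma$ and the Cauchy-Schwarz inequality show that $x\mapsto\sigma(x,x-hv)$ has $L^1$ norm at most $\tr\sigma\le Ch$, for almost every $v$. Its $L^{3/2}$ norm is thus at most $Ch^{1/3}p(v)^{2/3}$. Since $\frac56=\frac23+\frac16$,
\[
\begin{split}
\|R_2\|_{6/5}&\le Ch^{4/3}\int drdz\,\alpha_0(r)\,p(r-z)^{2/3}\,|V(z)|m(z)\\
&\le Ch^{4/3}\|\alpha_0\|_{3/2}\|p\|_2^{2/3}\|Vm\|_1\le Ch .
\end{split}
\]
Together with $\|Wu\|_{6/5}\le\|W\|_3\|u\|_2$, these bounds show that the function $F$ in \eqref{eq:duh} satisfies $\|F_t\|_{6/5}\le C(\|u_t\|_2+h)$. For a sufficiently small $T>0$, independent of $h$ and $t_0$, \eqref{eq:KT} therefore gives
\[
\sup_{t\in I}\|u_t\|_2+h\le2\big(\|u_{t_0}\|_2+h\big).
\]
Iterating from $u_0=0$, and arguing in the same way for negative times, we find $\|u_t\|_2\le2^{1+|t|/T}h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} J. Bardeen, L. N. Cooper, J. R. Schrieffer, \emph{Theory of superconductivity}, Phys. Rev. {\bf 108} (1957), 1175--1204.

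\bibitem{BSS} N. Benedikter, J. Sok, J. P. Solovej, \emph{The Dirac-Frenkel principle for reduced density matrices, and the Bogoliubov-de Gennes equations}, Ann. Henri Poincar\'e {\bf 19} (2018), 1167--1214; arXiv:1706.03082.

\bibitem{BHS} G. Br\"aunlich, C. Hainzl, R. Seiringer, \emph{Bogolubov-Hartree-Fock theory for strongly interacting fermions in the low density limit}, Math. Phys. Anal. Geom. {\bf 19} (2016), Art. 13; arXiv:1511.08047.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics {\bf 10}, Amer. Math. Soc., 2003.

\bibitem{FHSS} R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, \emph{Microscopic derivation of Ginzburg-Landau theory}, J. Amer. Math. Soc. {\bf 25} (2012), 667--713.

\bibitem{FLS} R. L. Frank, M. Lemm, B. Simon, \emph{Condensation of fermion pairs in a domain}, Calc. Var. Partial Differential Equations {\bf 56} (2017), Art. 54; arXiv:1608.01088.

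\bibitem{GV} J. Ginibre, G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case}, J. Funct. Anal. {\bf 32} (1979), 1--32.

\bibitem{HLLS} C. Hainzl, E. Lenzmann, M. Lewin, B. Schlein, \emph{On blowup for time-dependent generalized Hartree-Fock equations}, Ann. Henri Poincar\'e {\bf 11} (2010), 1023--1052.

\bibitem{HSch} C. Hainzl, B. Schlein, \emph{Dynamics of Bose-Einstein condensates of fermion pairs in the low density limit of BCS theory}, J. Funct. Anal. {\bf 265} (2013), 399--423; arXiv:1203.2811.

\bibitem{HS} C. Hainzl, R. Seiringer, \emph{Low density limit of BCS theory and Bose-Einstein condensation of fermion pairs}, Lett. Math. Phys. {\bf 100} (2012), 119--138; arXiv:1105.1100.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. {\bf 120} (1998), 955--980.

\bibitem{Leg} A. J. Leggett, \emph{Diatomic molecules and Cooper pairs}, in: Modern Trends in the Theory of Condensed Matter, Lecture Notes in Physics {\bf 115}, Springer, 1980, 13--27.

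\bibitem{NSR} P. Nozi\`eres, S. Schmitt-Rink, \emph{Bose condensation in an attractive fermion gas: from weak to strong coupling superconductivity}, J. Low Temp. Phys. {\bf 59} (1985), 195--211.

\end{thebibliography}

\end{document}
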